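\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{Third-Order Expansion of Privacy Amplification Against Quantum Side Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a bounded number of bits, the key length that universal hashing extracts from a memoryless source with quantum side information under the trace-distance criterion. For every source with positive conditional varentropy $V$ and every two-universal family, the leakage is within $O(n^{-1/2})$ of its Gaussian approximation, uniformly in the output size and with no dependence on dimension. The key length at leakage $\delta$ is therefore $nH+\sqrt{nV}\,\Phi^{-1}(\delta)+O(1)$, and no source-independent extractor does better. A hash designed for the source can gain at most $\frac12\log n+O(1)$. This gain is attained for an explicit quantum source, although it is impossible for classical side information. The direct part rests on a new leftover-hash lemma that has no smoothing parameter. As corollaries, we obtain Gaussian approximations of the same accuracy for quantum soft covering and for decoupling.
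\end{abstract}

\section{Introduction}

\subsection{Motivation and problem setting}

In privacy amplification, a string $X$ that is partly known to an adversary is hashed to a key that should look uniform to her \cite{bbr,ill}. In quantum key distribution the adversary holds a quantum system $E$, and the source is a state
\begin{equation}
 \rho_{XE}=\sum_{x\in\cX}|x\rangle\langle x|\otimes\rho_x,
 \qquad \rho:=\sum_x\rho_x ,
\end{equation}
with $\rho_x\ge0$ and $\Tr\rho=1$. Alphabets and dimensions are finite, and we restrict $E$ to the support of $\rho$. A seeded family $\varphi=\{\varphi_s:\cX\to\cZ\}$ with $M=|\cZ|$ outputs and an independent public seed $S$ produces the key $Z=\varphi_S(X)$. Its leakage is
\begin{equation}
 d(\varphi;\rho_{XE}):=\tfrac12\bigl\|\rho_{ZES}-\pi_Z\otimes\rho\otimes\rho_S\bigr\|_1 ,
 \label{eq:leakage}
\end{equation}
where $\pi_Z$ is maximally mixed. This is the usual composable criterion \cite{renner,tssr}. The family is \emph{two-universal} if $\Prb\{\varphi_S(x)=\varphi_S(x')\}\le1/M$ for all $x\ne x'$ \cite{cw}.

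Logarithms are natural. We write $\Pi_\lambda(A)$ for the eigenprojection of $A$ at $\lambda$, and $\{A>B\}$ for the projection onto the positive eigenspaces of $A-B$. The role of the conditional surprisal is played by the Nussbaum--Szko\l a variable $J$ \cite{ns}, whose law is given by
\begin{equation}
 \E\,g(J)=\sum_x\sum_{p,\lambda>0}p\,\Tr[\Pi_p(\rho_x)\Pi_\lambda(\rho)]\;g\Bigl(\log\frac\lambda p\Bigr).
 \label{eq:J}
\end{equation}
For classical side information $Y$, it is $-\log P_{X|Y}(X|Y)$. In general its mean $H$ is the conditional entropy $H(X|E)$, and its variance $V$ is the conditional varentropy. The surprisal of a tensor product of sources is the sum of their independent surprisals. With $\Phi$ the standard normal distribution function, put
\begin{equation}
 \Lambda_n(\delta):=nH+\sqrt{nV}\,\Phi^{-1}(\delta).
\end{equation}

The longest key of leakage $\delta$ that can be extracted from $n$ copies has length $\Lambda_n(\delta)+O(\log n)$. This is due to Watanabe and Hayashi for classical side information \cite{wh}. For quantum side information it is due to Shen, Gao, and Cheng \cite{sgc}, with the converse for arbitrary families supplied by Regula and Tomamichel \cite{rt}. Berta, Cheng, and Tomamichel recently extended the classical second-order theory to a broad class of $f$-divergences, and left third-order control open \cite{bct}.

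The logarithmic uncertainty is built into the available one-shot bounds. They give up an amount $\mu$ of leakage, which costs order $\mu\sqrt n$ in key length, and they also pay a penalty of order $\log(1/\mu)$. No choice of $\mu$ keeps both losses bounded. We ask whether the key length really contains a logarithmic term.

\subsection{Main findings and discussion}

For universal hashing it does not. Every two-universal family satisfies the Berry--Esseen type estimate
\begin{equation}
 \left|d(\varphi;\rho_{XE}^{\otimes n})-\Phi\!\left(\frac{\log M-nH}{\sqrt{nV}}\right)\right|
 \le\frac{C}{\sqrt n}\left(\frac1{\sqrt V}+\frac{\E|J-H|^3}{V^{3/2}}\right)
 \label{eq:main}
\end{equation}
with an absolute constant $C$. Hence all two-universal families, from Toeplitz matrices to completely random functions, extract $\Lambda_n(\delta)+O(1)$. We show that this length is optimal among all extractors that must work regardless of how the source alphabet is labelled.

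If the hash may be tailored to the source, classical and quantum adversaries behave differently. Against classical side information, tailoring gains only $O(1)$. Against quantum side information it gains at most $\frac12\log n+O(1)$, and linear hash functions achieve this gain for a source with sixteen letters and a six-dimensional system $E$.

The reason that no logarithm is lost is easiest to see classically. The usual proof discards the heavy symbols and shows that the light ones fill the bins almost evenly. Near the threshold, the normalized load of a bin has variance of order $n^{-1/2}$, and the usual proof pays its standard deviation $n^{-1/4}$. However, leakage arises only from bins that overflow, and the discarded symbols have left free room in the bins. Fluctuations into this room cost only their variance.

For quantum side information the free room is an operator that need not commute with $\rho$. We control it by comparing each eigenvalue of $\rho_x$ with the part of $\rho$ contributed by larger eigenvalues, instead of with $\rho$ itself. An exact operator identity then shows that the discarded part absorbs the fluctuations. The comparison replaces $J$ by a \emph{ranked} surprisal. We prove that, for a product of two sources, ranking changes the distribution function by no more than a bounded shift would.

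\subsection{Related work}

Second-order expansions with quantum side information began with Tomamichel and Hayashi, who used the purified distance \cite{th}. For classical side information, sharper finite-length bounds were given by Yang, Schaefer, and Poor \cite{ysp} and by Hayashi \cite{hayashi}. Our Proposition~\ref{prop:lhl} resembles the bound of \cite{ysp}, but the probability near the threshold enters linearly instead of under a square root. We are not aware of an earlier bounded remainder for general sources, even with classical side information.

Regula and Tomamichel proved a leftover-hash lemma in terms of measured smooth entropies, together with a converse that matches it up to logarithmic terms \cite{rt}. Lemma~\ref{lem:arbitrary} below is a form of their converse. Regula and Cheng \cite{rc} and Cheng, Gao, Li, and Qiu \cite{cglq} determined error and strong-converse exponents of random hashing in trace distance, and \cite{rc} determines the one-shot leakage of strongly four-universal families up to a constant factor. At fixed $\delta$, such a factor corresponds to order $\sqrt n$ in key length, so those results concern a different regime. Both papers work with tests under second-moment constraints, an idea that also underlies Lemma~\ref{lem:test}.

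Grootveld and Wilde recently established the third-order term $\frac12\log n$ in quantum Stein's lemma \cite{gw}. Their Proposition~2.4, proved by Schur--Weyl duality, gives the lower bound in \eqref{eq:h-product} for tensor powers, with a constant that depends on the dimension and on spectral gaps. We derive \eqref{eq:h-product} in a different way, for general products and with an absolute constant. A testing estimate does not by itself give \eqref{eq:main}, because the known reductions from privacy amplification to testing lose a logarithm.

\section{Formal Statement of Main Results}

This section states the leakage estimate, the resulting key lengths, and two corollaries. The letter $C$ denotes an absolute constant whose value may change between occurrences.

\subsection{Leakage of two-universal hashing}

The concentration function of a real random variable $K$ is
\begin{equation}
 Q(K):=\sup_{t\in\mathbb R}\Prb\{t\le K\le t+1\}.
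\end{equation}
An interval of length $l$ has probability at most $(l+1)Q(K)$, and adding an independent variable to $K$ does not increase $Q$.

\begin{theorem}[Leakage of two-universal hashing]
\label{thm:leakage}
Let $\rho_{XE}$ be the tensor product of two sources with surprisals $J_1$ and $J_2$. For every $M$ and every two-universal family $\varphi$ with $M$ outputs,
\begin{equation}
 \bigl|d(\varphi;\rho_{XE})-\Prb\{J\le\log M\}\bigr|\le C\max\{Q(J_1),Q(J_2)\}.
 \label{eq:two-block}
\end{equation}
In particular, \eqref{eq:main} holds for every source with $V>0$, all $n$ and $M$, and every two-universal family on $\cX^n$.
\end{theorem}

The two factors in \eqref{eq:two-block} are arbitrary. They need not be equal or memoryless.

\subsection{Fixed-leakage expansions}

For $\delta\in(0,1)$ we define three key lengths, each as the largest $\log M$ with a certain property.
\begin{itemize}
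\item For $\ell_2(\delta;\rho_{XE})$, \emph{every} two-universal family with $M$ outputs has leakage at most $\delta$.
\item For $\ell_{\rm univ}(\delta;\rho_{XE})$, some seeded family with $M$ outputs has leakage at most $\delta$ on all sources obtained from $\rho_{XE}$ by permuting its alphabet.
\item For $\ell_{\rm opt}(\delta;\rho_{XE})$, some seeded family with $M$ outputs has leakage at most $\delta$ on $\rho_{XE}$.
\end{itemize}
For $n$ copies, the permutations act on all of $\cX^n$. They preserve every conditional entropy, so $\ell_{\rm univ}$ bounds any extractor whose guarantee depends on the source only through such entropies. Permutations also preserve two-universality, which gives $\ell_2\le\ell_{\rm univ}\le\ell_{\rm opt}$.

\begin{theorem}[Third-order key lengths]
\label{thm:length}
Let $V>0$ and $\delta\in(0,1)$. As $n\to\infty$,
\begin{align}
 \ell_2(\delta;\rho_{XE}^{\otimes n})&=\Lambda_n(\delta)+O(1),\qquad
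 \ell_{\rm univ}(\delta;\rho_{XE}^{\otimes n})=\Lambda_n(\delta)+O(1),
 \label{eq:univ}\\
 \Lambda_n(\delta)-O(1)&\le\ell_{\rm opt}(\delta;\rho_{XE}^{\otimes n})\le\Lambda_n(\delta)+\tfrac12\log n+O(1).
 \label{eq:opt}
\end{align}
Both ends of \eqref{eq:opt} are attained. If the operators $\rho_x$ commute, then $\ell_{\rm opt}=\Lambda_n(\delta)+O(1)$. For the source \eqref{eq:example} below, $\ell_{\rm opt}=\Lambda_n(\delta)+\frac12\log n+O(1)$ for every $\delta$.
\end{theorem}

\subsection{Soft covering and decoupling as corollaries}

The second-order terms of the next two tasks were found in \cite{sgc,sgc-dec}. The corollaries show that neither has a logarithmic term.

Let $x\mapsto\omega_x$ be a classical-quantum channel, $P$ an input distribution, and $\omega=\sum_xP(x)\omega_x$. Let the information density $\imath$ give weight $P(x)\,p\Tr[\Pi_p(\omega_x)\Pi_\lambda(\omega)]$ to the value $\log(p/\lambda)$. Its mean is the Holevo information $\chi$, and we call its variance $V_\chi$.

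\begin{corollary}[Soft covering]
\label{cor:covering}
Suppose $V_\chi>0$, and draw codewords $X^n(1),\dots,X^n(N)$ independently from $P^{\times n}$. Uniformly in $N$,
\begin{equation}
 \E\,\frac12\Bigl\|\frac1N\sum_{j=1}^N\omega_{X^n(j)}-\omega^{\otimes n}\Bigr\|_1
 =\Phi\!\left(\frac{n\chi-\log N}{\sqrt{nV_\chi}}\right)+O(n^{-1/2}).
\end{equation}
\end{corollary}

For a bipartite state $\rho_{AE}$, let $J_{A|E}$ give weight $p\Tr[\Pi_p(\rho_{AE})(I_A\otimes\Pi_\lambda(\rho_E))]$ to the value $\log(\lambda/p)$. Its mean and variance are $H(A|E)$ and $V(A|E)$.

\begin{corollary}[Decoupling]
\label{cor:decoupling}
Let $A$ consist of $m$ qubits, and suppose $V(A|E)>0$. Apply a uniformly random Clifford unitary or a Haar-random unitary $U$ to the $nm$ qubits of $\rho_{AE}^{\otimes n}$, and keep a register $A'$ of $k$ qubits. Uniformly in $k$, the resulting state $\rho^U_{A'E^n}$ satisfies
\begin{equation}
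 \E\,\tfrac12\bigl\|\rho^U_{A'E^n}-\pi_{A'}\otimes\rho_E^{\otimes n}\bigr\|_1
 =\Phi\!\left(\frac{(2k-nm)\log2-nH(A|E)}{\sqrt{nV(A|E)}}\right)+O(n^{-1/2}).
\end{equation}
\end{corollary}

\section{One-Shot Bounds}

This section proves a direct bound and two converses for an arbitrary source. We use freely that inversion reverses the order of positive definite operators, and that $t\mapsto t/(1+t)$ is operator monotone and operator concave on $[0,\infty)$ \cite{bhatia}.

Choose $Z'$ uniformly from $\cZ$, independently of $S$. Define the random bin and its load by
\begin{equation}
 \cB:=\varphi_S^{-1}(Z'),\qquad W:=M\sum_{x\in\cB}\rho_x .
\end{equation}
For each seed, the real and ideal states have equal trace. Therefore
\begin{equation}
 d(\varphi;\rho_{XE})=\E\Tr(W-\rho)_+ .
 \label{eq:overflow}
\end{equation}
Every $x$ lies in $\cB$ with probability $1/M$. For a two-universal family, two distinct symbols both lie in $\cB$ with probability at most $1/M^2$.

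\subsection{A leftover-hash lemma without smoothing}

\begin{lemma}
\label{lem:test}
For a two-universal family there are an operator $0\le\bar T\le I$ and Hermitian operators $D_x$ such that
\begin{equation}
 d(\varphi;\rho_{XE})=\sum_x\Tr\rho_xD_x,\qquad
 D_x\le I-\bar T,\qquad
 \sum_xD_x^2\le2M\bar T .
 \label{eq:test}
\end{equation}
\end{lemma}

\begin{proof}
Put $T=\{W>\rho\}$, $\bar T=\E T$, and $\xi_x=M\ind\{x\in\cB\}-1$. Let
\[
 D_x:=\E[\xi_xT]=\E[T\mid x\in\cB]-\bar T .
\]
The first claim follows from \eqref{eq:overflow} and $W-\rho=\sum_x\xi_x\rho_x$. The second follows from $T\le I$.

The matrix $\Gamma_{xx'}=\E\,\xi_x\xi_{x'}$ is positive semidefinite. Its diagonal entries equal $M-1$, and its other entries are nonpositive by two-universality. For a complex vector $c$ with entrywise modulus $|c|$, this gives
\[
 c^\dagger\Gamma c\le2(M-1)\|c\|^2-|c|^{\mathsf T}\Gamma|c|\le2M\|c\|^2 .
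\]
Thus the map $c\mapsto\sum_xc_x\xi_x$ from $\ell^2$ to $L^2$ has norm at most $\sqrt{2M}$, and so does its adjoint. Applying the adjoint to each coordinate of $Tv$, for a fixed vector $v$, yields
$\sum_x\|D_xv\|^2\le2M\,\E\|Tv\|^2=2M\langle v,\bar Tv\rangle$.
\end{proof}

The same $\bar T$ occurs in both inequalities of \eqref{eq:test}. A test that exploits fluctuations must have $\bar T$ large, and it then gains less from the heavy symbols. To use this, define for $s>0$
\begin{equation}
 \Pi_x(s):=\{\rho_x>s\},\qquad N(s):=\sum_x\Pi_x(s),\qquad R(s):=\sum_x(\rho_x-s)_+ .
\end{equation}
Then $\rho_x=\int_0^\infty\Pi_x(s)\,ds$. The function $R$ is continuous and piecewise linear with $R'=-N$, and $N(s)$ and $R(s)$ have the same support.

\begin{definition}
The \emph{ranked surprisal} $\hat J$ is the real random variable with
\begin{equation}
 \E\,g(\hat J)=\int_0^\infty\Tr\Bigl[N(s)\,g\Bigl(\log\frac{R(s)}s\Bigr)\Bigr]ds .
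\end{equation}
Here and below, logarithms of operators are taken on their supports. The total mass is $\int\Tr N(s)\,ds=1$.
\end{definition}

Put $U_s:=R(s)/(Ms)$ and, for $c>0$, $G_{c,s}:=c(c+U_s)^{-1}$. The following identity converts discarded mass into a weight against which fluctuations can be measured.

\begin{lemma}
\label{lem:identity}
For every $c>0$,
\begin{equation}
 cM\int_0^\infty(I-G_{c,s})^2\,ds=\int_0^\infty G_{c,s}N(s)G_{c,s}\,ds .
 \label{eq:identity}
\end{equation}
\end{lemma}

\begin{proof}
Write $m=cMs$, so that $G_{c,s}=m(m+R(s))^{-1}$. Consider the parallel sum of $mI$ and $R(s)$,
\[
 \Psi(s):=m-m^2(m+R(s))^{-1}.
\]
Since $0\le\Psi(s)\le m$, it tends to zero as $s\downarrow0$. It vanishes for $s\ge1$, where $R(s)=0$. Outside finitely many points, differentiation gives
\[
 \Psi'(s)=cM(I-2G_{c,s}+G_{c,s}^2)-G_{c,s}N(s)G_{c,s}.
\]
The integral of $\Psi'$ over $(0,\infty)$ is zero, which is the claim.
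\end{proof}

\begin{proposition}[Leftover hashing]
\label{prop:lhl}
Every two-universal family with $M$ outputs satisfies
\begin{equation}
 d(\varphi;\rho_{XE})\le\Prb\{\hat J\le\log M\}+33\,\E\,e^{-|\hat J-\log M|/2}.
 \label{eq:lhl}
\end{equation}
\end{proposition}

\begin{proof}
Let $u:=e^{\hat J}/M$, so that $\int\Tr[N(s)g(U_s)]\,ds=\E\,g(u)$. Put $P_s:=I-\{U_s>1\}$, and let $\nu(dc)=\frac12c^{-3/2}dc$, a probability measure on $[1,\infty)$. Define the positive semidefinite operators
\[
 \sigma:=\int P_sN(s)P_s\,ds,\qquad
 \sigma':=\iint(G_{c,s}-P_s)N(s)(G_{c,s}-P_s)\,ds\,\nu(dc).
\]
Then $\Tr\sigma=\Prb\{u\le1\}$. For $t\le1\le c$ we have $(c/(c+t)-1)^2\le t^2$. For $t>1$ we have
\[
 \int\Bigl(\frac c{c+t}\Bigr)^2\nu(dc)\le\frac1{2\sqrt t}\int_0^\infty\frac{\sqrt y\,dy}{(1+y)^2}=\frac{\pi}{4\sqrt t}.
\]
Consequently
\begin{equation}
 \Tr\sigma'\le\E\min\{u^{1/2},u^{-1/2}\}.
 \label{eq:sigma-prime}
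\end{equation}

Define $w\ge0$ by $w(t)^2:=\int c\,(t/(c+t))^2\,\nu(dc)$. For $t\ge1$, keeping only $c\ge t$ gives
\begin{equation}
 w(t)^2\ge\frac{\sqrt t}2\int_1^\infty\frac{dy}{\sqrt y\,(1+y)^2}=\frac{\pi-2}8\sqrt t\ge\frac{\sqrt t}8 .
 \label{eq:w}
\end{equation}
Integrate \eqref{eq:identity} against $\nu$, and use $GNG\le2PNP+2(G-P)N(G-P)$. This yields
\begin{equation}
 M\int w(U_s)^2\,ds\le2\sigma+2\sigma'.
 \label{eq:room}
\end{equation}

By Lemma~\ref{lem:test}, the leakage is $\int\sum_x\Tr D_x\Pi_x(s)\,ds$. Dropping the argument $s$ and writing $P^\perp=I-P$, we split each term as
\begin{equation}
 \Tr D_x\Pi_x=\Tr D_xP\Pi_xP+\operatorname{Re}\Tr\bigl[D_xP^\perp\Pi_x(I+P)\bigr].
 \label{eq:split}
\end{equation}
Since $D_x\le I-\bar T$, the first terms contribute in total at most
\begin{equation}
 \Tr\sigma-\Tr\bar T\sigma .
 \label{eq:heavy}
\end{equation}
For the second terms, let $v(t)=1/w(t)$ for $t>1$ and $v(t)=0$ otherwise. Then $P^\perp=w(U)v(U)$. The Cauchy--Schwarz inequality and $\|I+P\|\le2$ bound the second term of \eqref{eq:split} by
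\[
 2\|D_xw(U)\|_2\,\|v(U)\Pi_x\|_2\le\tfrac14\Tr D_x^2w(U)^2+4\Tr\Pi_xv(U)^2 .
\]
Sum over $x$ using $\sum_xD_x^2\le2M\bar T$, and integrate over $s$ using \eqref{eq:room} and \eqref{eq:w}. The second terms contribute at most
\begin{equation}
 \Tr\bar T(\sigma+\sigma')+32\,\E\bigl[u^{-1/2}\ind\{u>1\}\bigr].
 \label{eq:light}
\end{equation}
When \eqref{eq:heavy} and \eqref{eq:light} are added, the terms $\Tr\bar T\sigma$ cancel. Now $\bar T\le I$ and \eqref{eq:sigma-prime} give \eqref{eq:lhl}.
\end{proof}

\subsection{Converses}

The converses are expressed through the hockey-stick divergence
\begin{equation}
 h(\gamma):=\sum_x\Tr(\rho_x-\gamma\rho)_+,\qquad\gamma>0,
\end{equation}
and its increment $\Delta_M:=h(1/(2M))-h(1/M)$.

\begin{proposition}
\label{prop:converse}
Every two-universal family with $M$ outputs satisfies
\begin{equation}
 d(\varphi;\rho_{XE})\ge h(1/M)-42\Delta_M .
 \label{eq:converse-2u}
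\end{equation}
For an arbitrary seeded family with $M$ outputs and any $\kappa\ge1$, some permutation of the source alphabet makes the leakage at least
\begin{equation}
 \min\{1-1/\kappa,\ h(1/M)-42\kappa\Delta_M\}.
 \label{eq:converse-univ}
\end{equation}
\end{proposition}

\begin{proof}
Put $P_x:=\{M\rho_x>\rho\}$ and $O_x:=(M\rho_x-\rho)_+$, and set
\[
 \bar P:=\frac1M\sum_xP_x,\qquad\bar O:=\frac1M\sum_xO_x,\qquad\beta:=\Tr\rho\bar P .
\]
Then $\Tr\bar O=h(1/M)$. Testing $\rho_x-\rho/(2M)$ against $P_x$ shows that $\beta\le2\Delta_M$.

Let $\cB$ be any random subset of $\cX$ such that $\Prb\{x\in\cB\}=m/M$ for all $x$ and $\Prb\{x,x'\in\cB\}\le(m/M)^2$ for all $x\ne x'$. We claim that its load obeys
\begin{equation}
 \E\Tr(W-\rho)_+\ge m\bigl(h(1/M)-21\max\{1,m\}\beta\bigr).
 \label{eq:bin}
\end{equation}
We may assume $m>0$. Because $P_x$ commutes with $M\rho_x-\rho$, the operators $M\rho_x$ and $\rho$ have the same off-diagonal blocks with respect to $P_x$. Dropping the positive block $P_x^\perp M\rho_xP_x^\perp$ leaves
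\begin{equation}
 M\rho_x\ge O_x+P_x\rho+\rho P_x-P_x\rho P_x .
 \label{eq:block}
\end{equation}
Let $A:=\sum_{x\in\cB}P_x$ and $T:=\{A>1/2\}$. Then $TA\ge0$ and $T\le2A$. Summing \eqref{eq:block} over $\cB$ gives
\begin{equation}
 \Tr(W-\rho)_+\ge\Tr T(W-\rho)\ge\sum_{x\in\cB}\Tr O_x-\sum_{x\in\cB}\Tr T^\perp O_x-3\Tr\rho A .
 \label{eq:three}
\end{equation}
The first sum has expectation $m\,h(1/M)$, and $\E\Tr\rho A=m\beta$.

To bound the second sum, fix $x\in\cB$, and put $A':=A-P_x$ and $g(t):=t/(1+t)$. Let $\Theta$ equal $(I-A)^{-1}$ on the range of $T^\perp$ and zero on its complement. Then $\|\Theta\|\le2$ and $\|\Theta A\|\le1$. Since $(I-A)P_x=-A'P_x$ and $I+A'=A+P_x^\perp$,
\[
 T^\perp P_x=-\Theta A'P_x=-\Theta(A+P_x^\perp)\,g(A')P_x .
\]
It follows that $P_xT^\perp P_x\le9P_xg(A')^2P_x\le9P_xg(A')P_x$. The assumptions on $\cB$ give $\E[A'\mid x\in\cB]\le m\bar P$. By operator concavity and monotonicity,
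\[
 \E[g(A')\mid x\in\cB]\le g(m\bar P)\le\max\{1,m\}\,g(\bar P).
\]
As $O_x=P_xO_xP_x$, the second sum in \eqref{eq:three} has expectation at most $9m\max\{1,m\}\Tr\bar Og(\bar P)$. Summing \eqref{eq:block} over all of $\cX$ gives
\[
 \bar O\le\rho-\bar P\rho-\rho\bar P+\frac1M\sum_xP_x\rho P_x .
\]
We have $\bar Pg(\bar P)\ge0$, $g(\bar P)\le\bar P$, and $g(\bar P)\le I$. Hence $\Tr\bar Og(\bar P)\le2\beta$, and \eqref{eq:bin} follows.

Taking $m=1$ proves \eqref{eq:converse-2u}. For \eqref{eq:converse-univ}, compose the given family with a uniformly random permutation of $\cX$. Conditionally on $(S,Z')$, the bin is a uniformly random subset of a fixed size $k$. Thus \eqref{eq:bin} applies with $m=Mk/|\cX|$. If $m\le\kappa$, it gives the lower bound $m(h(1/M)-42\kappa\Delta_M)$. If $m>\kappa$, we use instead $\E\Tr(W-\rho)_+\ge m-1\ge m(1-1/\kappa)$. Since $m$ has mean one over $(S,Z')$, the leakage averaged over permutations is at least \eqref{eq:converse-univ}.
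\end{proof}

The last bound requires nothing of the family. It is essentially the converse of \cite{rt}, and we include its short proof.

\begin{lemma}
\label{lem:arbitrary}
For every seeded family with $M$ outputs and every $\epsilon>0$,
\begin{equation}
 d(\varphi;\rho_{XE})\ge\frac1{1+\epsilon}\,h\!\left(\frac{1+\epsilon}{\epsilon M}\right).
\end{equation}
If the $\rho_x$ commute, then $d(\varphi;\rho_{XE})\ge h(1/M)$.
\end{lemma}

\begin{proof}
Let $\gamma=(1+\epsilon)/(\epsilon M)$, $P_x=\{\rho_x>\gamma\rho\}$, $A=\sum_{x\in\cB}P_x$, and $T=A(A+\epsilon)^{-1}$. Then $T\le A/\epsilon$, and operator monotonicity gives $T\ge P_x/(1+\epsilon)$ for $x\in\cB$. Hence
\[
 \Tr T(W-\rho)\ge\frac M{1+\epsilon}\sum_{x\in\cB}\Tr P_x(\rho_x-\gamma\rho),
\]
and we take expectations. In the commuting case, apply the inequality $(\sum_xa_x-b)_+\ge\sum_x(a_x-b)_+$ for nonnegative numbers in a common eigenbasis.
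\end{proof}

\section{Operator Ranking}

This section identifies both $\hat J$ and $h$ as ranked versions of the surprisal, and bounds the effect of ranking on a single system.

\begin{definition}
A \emph{resolution} is a finite family of operators $\tau_a\ge0$, indexed by real numbers $a$, whose sum $\tau$ has trace one. The \emph{product} of two resolutions is given by $\tau_a=\sum_{a_1+a_2=a}\tau^1_{a_1}\otimes\tau^2_{a_2}$.
\end{definition}

Fix a sign $\eta\in\{1,-1\}$. Let $Y$ be either standard exponential or standard logistic, with distribution function $F$. Thus $F(y)=(1-e^{-y})_+$ or $F(y)=(1+e^{-y})^{-1}$. Put
\[
 \tau_{\le a}:=\sum_{b\le a}\tau_b,\qquad\tau(r):=\sum_aF(r-a)\tau_a .
\]
We attach three real random variables to a resolution:
\begin{align}
 \E\,g(K)&=\sum_a\Tr\bigl[\tau_a\,g(\log\tau+\eta a)\bigr],\\
 \E\,g(K^\flat)&=\sum_a\Tr\bigl[\tau_a\,g(\log\tau_{\le a}+\eta a)\bigr],\\
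 \E\,g(\hat K)&=\int_{\mathbb R}\Tr\bigl[\tau'(r)\,g(\log\tau(r)+\eta r)\bigr]dr .
\end{align}
In each trace, the first operator is supported within the support of the operator under the logarithm. For a product of resolutions, $K$ is the sum of the independent variables $K_1$ and $K_2$ of the factors.

\begin{lemma}
\label{lem:representation}
Every source determines two resolutions with the following properties.
\begin{enumerate}
\item For the first, with $\eta=1$ and $Y$ exponential, $K$ has the law of $J$ and $\hat K$ has the law of $\hat J$.
\item For the second, with $\eta=-1$ and $Y$ logistic, $K$ has the law of $-J$, and $h(\gamma)=\Prb\{\hat K>\log\gamma\}$ for every $\gamma>0$.
\end{enumerate}
In both cases, a tensor product of sources determines the product of the resolutions.
\end{lemma}

\begin{proof}
For the first, take $a=-\log p$ and $\tau_a=p\sum_x\Pi_p(\rho_x)$. Then $\tau=\rho$, and $K$ has the law \eqref{eq:J}. Moreover $\tau(r)=R(e^{-r})$, so the substitution $s=e^{-r}$ identifies $\hat K$ with $\hat J$.

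For the second, write $\omega=\rho_{XE}$ and $\sigma=I_X\otimes\rho$. Take $a=\log\lambda$ and $\tau_a=\omega^{1/2}\Pi_\lambda(\sigma)\omega^{1/2}$. Then $\tau=\omega$, the variable $K$ has the law of $-J$, and
\[
 \tau(r)=e^r\omega^{1/2}(\sigma+e^r)^{-1}\omega^{1/2}.
\]
This operator has the same eigenvalues as $e^r(\sigma+e^r)^{-1/2}\omega(\sigma+e^r)^{-1/2}$. By Sylvester's law of inertia, $\tau(r)-\gamma e^r$ and $\omega-\gamma\sigma-\gamma e^r$ therefore have the same number $k(r)$ of positive eigenvalues, and they are singular for only finitely many $r$. In particular,
\[
 h(\gamma)=\Tr(\omega-\gamma\sigma)_+=\int_{\mathbb R}k(r)\,\gamma e^r\,dr .
\]
The continuous function $r\mapsto\Tr(\tau(r)-\gamma e^r)_+$ tends to zero as $r\to\pm\infty$. Away from the singular points its derivative is
\[
 \Tr\bigl[\tau'(r)\{\tau(r)>\gamma e^r\}\bigr]-k(r)\,\gamma e^r .
\]
Integrating gives $\Prb\{\hat K>\log\gamma\}=h(\gamma)$. The statement about products holds because eigenvalues multiply under tensor products.
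\end{proof}

From now on $L$ is a standard logistic variable independent of everything else, so $\E|L|=2\log2$. Its purpose is the formula
\begin{equation}
 \Prb\{\log t+b+L\le\theta\}=\frac1{1+e^{b-\theta}t}.
 \label{eq:logistic}
\end{equation}
The right side is an operator decreasing function of $t$. Adding $L$ therefore turns operator inequalities into stochastic orderings.

\begin{lemma}
\label{lem:coupling}
For every resolution, there is a coupling of $K$ and $K^\flat$ with $\E|K-K^\flat|\le4$.
\end{lemma}

\begin{proof}
By \eqref{eq:logistic} and $\tau_{\le a}\le\tau$, for every $\theta$,
\begin{equation}
 \Prb\{K^\flat+L\le\theta\}=\sum_a\Tr\tau_a(I+e^{\eta a-\theta}\tau_{\le a})^{-1}\ge\Prb\{K+L\le\theta\}.
 \label{eq:order}
\end{equation}
For $0\le A\le B$, Klein's inequality $\Tr A(\log A-\log B)\ge\Tr(A-B)$ can be written as
\[
 \Tr(B-A)\log B\ge\Tr(B\log B-B)-\Tr(A\log A-A).
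\]
Apply this to consecutive partial sums of the resolution and add the results. We get $\sum_a\Tr\tau_a\log\tau_{\le a}\ge\Tr\tau\log\tau-1$, that is, $\E K-\E K^\flat\le1$.

The Wasserstein distance $\min\E|K'-K''|$ between two laws on $\mathbb R$ is the $L^1$ distance between their distribution functions. By \eqref{eq:order}, its value for $K+L$ and $K^\flat+L$ is the difference of the means, which is at most one. By the triangle inequality, its value for $K$ and $K^\flat$ is at most $1+2\E|L|<4$.
\end{proof}

\section{Product Asymptotics}

This section shows that ranking has little effect on a product. Each factor is displaced by a bounded amount on average, and the other factor makes it unlikely that this displacement crosses a given threshold.

\begin{proposition}
\label{prop:ranking}
For a product of two resolutions, put $q:=\max\{Q(K_1),Q(K_2)\}$. Then
\begin{equation}
 Q(\hat K)\le Cq,\qquad
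 \sup_\theta\bigl|\Prb\{\hat K\le\theta\}-\Prb\{K\le\theta\}\bigr|\le Cq .
\end{equation}
\end{proposition}

\begin{proof}
Write $r=a_1+a_2+Y$. By \eqref{eq:logistic} and the definition of $\hat K$,
\[
 \Prb\{\hat K+L\le\theta\}=\sum_{a_1,a_2}\E_Y\Tr\Bigl[(\tau^1_{a_1}\otimes\tau^2_{a_2})\bigl(I+e^{\eta r-\theta}\tau(r)\bigr)^{-1}\Bigr].
\]
Since $F$ is nondecreasing and at most one,
\[
 F(Y)\,\tau^1_{\le a_1}\otimes\tau^2_{\le a_2}\le\tau(r)\le\tau^1\otimes\tau^2 .
\]
Hence, with $Y$, $L$, and the variables of the two factors independent,
\begin{align}
 \Prb\{K_1+K_2+\eta Y+L\le\theta\}&\le\Prb\{\hat K+L\le\theta\}\notag\\
 &\le\Prb\{K_1^\flat+K_2^\flat+\eta Y+\log F(Y)+L\le\theta\}.
 \label{eq:sandwich}
\end{align}

Couple $K_i$ with $K_i^\flat$ by Lemma~\ref{lem:coupling}, independently for $i=1,2$. Since $F(Y)$ is uniform, $\E|Y|+\E|\log F(Y)|+\E|L|\le1+4\log2<4$. Both outer variables in \eqref{eq:sandwich} thus have the form $K+\zeta_0+\zeta_1+\zeta_2$. Here $\E|\zeta_j|\le4$, and $\zeta_0$, $(K_1,\zeta_1)$, and $(K_2,\zeta_2)$ are independent.

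If exactly one of $K$ and $K+\zeta_0+\zeta_1+\zeta_2$ is at most $\theta$, then $|K-\theta|\le3|\zeta_j|$ for some $j$. For $j\in\{0,1\}$, condition on $(K_1,\zeta_j)$ and use the concentration function of $K_2$. For $j=2$, exchange the factors. In each case
\[
 \Prb\{|K-\theta|\le3|\zeta_j|\}\le(6\E|\zeta_j|+1)q\le25q .
\]
It follows that
\begin{equation}
 \sup_\theta\bigl|\Prb\{\hat K+L\le\theta\}-\Prb\{K\le\theta\}\bigr|\le75q .
 \label{eq:smoothed}
\end{equation}

It remains to remove $L$. By \eqref{eq:smoothed} and $Q(K)\le q$, for every $t$,
\[
 \Prb\{t\le\hat K\le t+1\}\,\Prb\{|L|<1\}\le\Prb\{t-1<\hat K+L\le t+2\}\le153q .
\]
This proves $Q(\hat K)\le Cq$. Finally, the distribution functions of $\hat K$ and $\hat K+L$ differ at $\theta$ by at most
$\Prb\{|\hat K-\theta|\le|L|\}\le(2\E|L|+1)Q(\hat K)$.
\end{proof}

Combining this with Lemma~\ref{lem:representation} evaluates all the one-shot quantities.

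\begin{lemma}
\label{lem:product}
For a tensor product of two sources, put $q:=\max\{Q(J_1),Q(J_2)\}$. For all $\theta\in\mathbb R$ and all $M$,
\begin{align}
 \Prb\{\hat J\le\theta\}+33\,\E\,e^{-|\hat J-\theta|/2}&\le\Prb\{J\le\theta\}+Cq,
 \label{eq:J-product}\\
 \bigl|h(e^{-\theta})-\Prb\{J\le\theta\}\bigr|&\le Cq,
 \label{eq:h-product}\\
 \Delta_M&\le Cq .
 \label{eq:Delta-product}
\end{align}
\end{lemma}

\begin{proof}
Splitting the line into unit intervals gives $\E\,e^{-|\hat J-\theta|/2}\le2Q(\hat J)\sum_{k\ge0}e^{-k/2}$. Thus \eqref{eq:J-product} follows from Proposition~\ref{prop:ranking} for the first resolution. The second resolution gives $|h(e^{-\theta})-\Prb\{J<\theta\}|\le Cq$, and $\Prb\{J=\theta\}\le q$. This proves \eqref{eq:h-product}. Applying it at $\log M$ and $\log(2M)$, which are less than one apart, proves \eqref{eq:Delta-product}.
\end{proof}

For memoryless sources we use the classical normal approximation \cite[Ch.~XVI]{feller}.

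\begin{fact}[Berry--Esseen]
\label{fact:BE}
Let $J^{(n)}$ be a sum of $n$ independent copies of a variable $J$ with mean $H$, variance $V>0$, and $\mu_3=\E|J-H|^3<\infty$. Then
\begin{equation}
 \sup_\theta\left|\Prb\{J^{(n)}\le\theta\}-\Phi\!\left(\frac{\theta-nH}{\sqrt{nV}}\right)\right|\le\frac{C\mu_3}{V^{3/2}\sqrt n}.
\end{equation}
\end{fact}

Split $n\ge2$ copies into blocks of $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$ copies. Each block has at least $n/3$ copies. Applying Fact~\ref{fact:BE} at both ends of a unit interval gives
\begin{equation}
 q\le\frac C{\sqrt n}\left(\frac1{\sqrt V}+\frac{\mu_3}{V^{3/2}}\right).
 \label{eq:q-iid}
\end{equation}

\section{A Source with a Logarithmic Gain}

This section constructs the source that attains the upper end of \eqref{eq:opt}.

Let $X=(u,a,b)$ be uniform on $\F_2\times\F_2\times\F_2^2$. Let $E=\mathbb C^2\oplus\mathbb C^4$ have the orthonormal basis consisting of the vectors $|0,a\rangle$ and $|1,b\rangle$. The source is
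\begin{equation}
 \rho_x=\frac1{16}|\psi_x\rangle\langle\psi_x|,\qquad
 |\psi_{u,a,b}\rangle=\frac{|0,a\rangle+(-1)^u|1,b\rangle}{\sqrt2}.
 \label{eq:example}
\end{equation}
Thus the adversary learns $a$ or $b$ in superposition. Here $\rho=\frac14I_2\oplus\frac18I_4$, and $J$ equals $2\log2$ or $\log2$ with equal probability. Hence $H=\frac32\log2$ and $V=\frac14(\log2)^2$.

\begin{proposition}
\label{prop:example}
For the source \eqref{eq:example} and every $\delta\in(0,1)$, there are families of linear hash functions on $\cX^n$ with leakage at most $\delta$ and $\log M\ge\Lambda_n(\delta)+\frac12\log n-O(1)$.
\end{proposition}

\begin{proof}
For $n$ copies, write $u,a\in\F_2^n$ and $b\in\F_2^{2n}$. The adversary's state is
\[
 2^{-n/2}\sum_{y\in\F_2^n}(-1)^{u\cdot y}\,|y,v_y(a,b)\rangle ,
\]
where the linear map $v_y$ lists $a_i$ when $y_i=0$ and $b_i$ when $y_i=1$. With $|y|$ the Hamming weight, it hides $|y|$ bits of $a$ and $2(n-|y|)$ bits of $b$.

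Let $k=\lfloor\frac12\log_2n\rfloor$, and let $t\in[0.4n,0.6n]$ be an integer. The seed consists of independent uniform binary matrices $G_0,G_1,G_2,G_3$ with $k$, $t$, $t$, and $2n-2t$ rows, respectively. The key is
\[
 Z=\bigl(G_0u,\ G(a,b)\bigr),\qquad G(a,b):=(G_1a+G_2b,\ G_3b).
\]
It has $k+2n-t$ bits. For uniform $y$, every value of $|y|$ has probability at most $n^{-1/2}$, so
\begin{equation}
 \vartheta:=\E_y\,2^{-||y|-t|/2}\le6/\sqrt n .
 \label{eq:theta}
\end{equation}
Decompose $\rho_{ZE}$, for a fixed seed, into blocks indexed by $(y,y')$. The ideal state is block diagonal, so the triangle inequality lets us treat the diagonal and off-diagonal blocks separately.

\emph{Diagonal blocks.}
They form the classical law of $(Z,y,v_y(a,b))$, with $y$ uniform and independent of the source string. Given $y$, the key is uniform and independent of $v_y(a,b)$ if $G_0$ is surjective and the restriction of $G$ to the hidden coordinates is surjective. The first condition fails with probability at most $2^{k-n}$.

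For the second, take a union bound over the nonzero combinations of rows of $G$. Fewer than $2^{2n-t}$ combinations involve one of the first $t$ rows, and each vanishes on the hidden coordinates with probability $2^{-(2n-|y|)}$. Fewer than $2^{2n-2t}$ combinations remain, and each vanishes with probability $2^{-2(n-|y|)}$. For $|y|\le t$, the failure probability is thus at most $2\cdot2^{|y|-t}$. On average over the seed, the diagonal blocks contribute at most
\begin{equation}
 \Prb\{|y|>t\}+2\vartheta+2^{k-n}.
 \label{eq:diagonal}
\end{equation}

\emph{Off-diagonal blocks.}
Put $\mathcal C:=\ker G$ and $\mathcal K_y:=\mathcal C\cap\ker v_y$. We claim that the block $(y,y')$ has trace norm
\begin{equation}
 2^{-n}\,\ind\{y+y'\in\text{row space of }G_0\}\;r(y,y'),\qquad
 r(y,y'):=\frac{|\mathcal K_y\cap\mathcal K_{y'}|}{\sqrt{|\mathcal K_y||\mathcal K_{y'}|}}\le1 .
 \label{eq:coherence}
\end{equation}
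Given the key, $u$ is uniform on a coset of $\ker G_0$, and $(a,b)$ is independently uniform on a coset of $\mathcal C$. The indicator is the modulus of the average of $(-1)^{u\cdot(y+y')}$. Up to permutations of rows and columns, the average over $(a,b)$ is the matrix
\[
 \frac1{|\mathcal C|}\sum_{c\in\mathcal C}|v_y(c)\rangle\langle v_{y'}(c)| .
\]
This matrix is a direct sum over the cosets of $\mathcal K:=\mathcal K_y+\mathcal K_{y'}$ in $\mathcal C$. Each summand has $|\mathcal K|/|\mathcal K_y|$ rows and $|\mathcal K|/|\mathcal K_{y'}|$ columns, and all its entries equal $|\mathcal K_y\cap\mathcal K_{y'}|/|\mathcal C|$. Adding the trace norms of these $|\mathcal C|/|\mathcal K|$ rank-one summands gives $r(y,y')$, as claimed.

The shape of $G$ forces $\mathcal K_y$ to be large on both sides of the threshold. There are $2n-|y|$ hidden bits and $2n-t$ equations, so $\dim\mathcal K_y\ge t-|y|$. The hidden vectors with $b=0$ have $|y|$ free bits and are subject to only $t$ equations, so also $\dim\mathcal K_y\ge|y|-t$. Thus, for every seed,
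\begin{equation}
 |\mathcal K_y|\ge2^{||y|-t|}.
 \label{eq:kernel}
\end{equation}

Let $n_1$ and $n_0$ count the positions where $y_i=y_i'=1$ and where $y_i=y_i'=0$. A nonzero vector $(a,b)$ lies in $\mathcal C$ with probability $2^{-t}$ if $b=0$, and with probability $2^{-(2n-t)}$ otherwise. If $n_0,n_1\le0.4n$, then
\[
 \E_G|\mathcal K_y\cap\mathcal K_{y'}|\le1+2^{n_1-t}+2^{n_1+2n_0-2n+t}\le3 .
\]
For independent uniform $y,y'$, both counts are binomial with mean $n/4$. By Hoeffding's inequality, the condition $n_0,n_1\le0.4n$ fails with probability at most $2e^{-0.045n}$.

For $y\ne y'$, the indicator in \eqref{eq:coherence} has mean at most $2^{k-n}$ and is independent of $G$. Using \eqref{eq:kernel}, the expected sum of the trace norms of all off-diagonal blocks is therefore at most
\begin{equation}
 2^k\,\E_{y,y',G}\,r(y,y')\le2^k\bigl(3\vartheta^2+2e^{-0.045n}\bigr)=O(n^{-1/2}).
 \label{eq:offdiagonal}
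\end{equation}

By \eqref{eq:theta}, \eqref{eq:diagonal}, \eqref{eq:offdiagonal}, and Fact~\ref{fact:BE}, the leakage is at most $\Phi((n-2t)/\sqrt n)+O(n^{-1/2})$, uniformly in $t$. Choose
\[
 t=\Bigl\lceil\frac n2-\frac{\sqrt n}2\,\Phi^{-1}(\delta)+c_\delta\Bigr\rceil
\]
with a sufficiently large constant $c_\delta$. For all large $n$ the leakage is then at most $\delta$, and the key has
$\frac32n+\frac12\sqrt n\,\Phi^{-1}(\delta)+\frac12\log_2n-O(1)$ bits.
\end{proof}

\section{Proof of the Main Results}

This section assembles the preceding estimates.

\begin{proof}[Proof of Theorem~\ref{thm:leakage}]
The upper bound on the leakage in \eqref{eq:two-block} follows from Proposition~\ref{prop:lhl} and \eqref{eq:J-product}. The lower bound follows from \eqref{eq:converse-2u}, \eqref{eq:h-product}, and \eqref{eq:Delta-product}. For $n\ge2$, Fact~\ref{fact:BE} and \eqref{eq:q-iid} then give \eqref{eq:main}. For $n=1$ it is trivial, because $\mu_3\ge V^{3/2}$.
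\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
Write $\Phi_n(\theta):=\Phi((\theta-nH)/\sqrt{nV})$. The derivative of $\Phi$ is positive at $\Phi^{-1}(\delta)$. Hence, for every $B>0$, there is $b>0$ such that for all large $n$
\begin{equation}
 \Phi_n(\Lambda_n(\delta)-b)<\delta-\frac B{\sqrt n},\qquad
 \Phi_n(\Lambda_n(\delta)+b)>\delta+\frac B{\sqrt n}.
 \label{eq:shift}
\end{equation}

\emph{Achievability.}
Take $M=\lfloor e^{\Lambda_n(\delta)-b}\rfloor$ with $b$ large. Here $M\to\infty$, since $H>0$: a source with $H=0$ has mutually orthogonal $\rho_x$, so that $J=0$ and $V=0$. By \eqref{eq:main} and \eqref{eq:shift}, every two-universal family with $M$ outputs has leakage below $\delta$. All three key lengths are therefore at least $\Lambda_n(\delta)-O(1)$.

\emph{Converse.}
For the $n$-fold source, Lemma~\ref{lem:product}, Fact~\ref{fact:BE}, and \eqref{eq:q-iid} give
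\begin{equation}
 h(e^{-\theta})=\Phi_n(\theta)+O(n^{-1/2}),\qquad\Delta_M=O(n^{-1/2}),
 \label{eq:h-iid}
\end{equation}
uniformly in $\theta$ and $M$. Take $\kappa=2/(1-\delta)$. By \eqref{eq:shift} and \eqref{eq:h-iid}, for suitable $b$ and large $n$, the quantity \eqref{eq:converse-univ} exceeds $\delta$ whenever $\log M\ge\Lambda_n(\delta)+b$. This proves \eqref{eq:univ}.

Lemma~\ref{lem:arbitrary} with $\epsilon=n^{-1/2}$ shows that every seeded family has leakage at least
\[
 \Phi_n\bigl(\log M-\log(1+\sqrt n)\bigr)-O(n^{-1/2}).
\]
Together with \eqref{eq:shift}, this proves the upper bound in \eqref{eq:opt}. If the $\rho_x$ commute, the same lemma gives the lower bound $\Phi_n(\log M)-O(n^{-1/2})$ on the leakage, and hence $\ell_{\rm opt}\le\Lambda_n(\delta)+O(1)$. The last assertion follows from Proposition~\ref{prop:example} and \eqref{eq:opt}.
\end{proof}

The corollaries follow from standard reductions to hashing. The first uses bins of equal size, as in \cite{sgc-bin}, and the second uses a Pauli twirl.

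\begin{proof}[Proof of Corollary~\ref{cor:covering}]
Suppose first that $P$ is rational, so that it is the image of the uniform law on a finite set $\Omega$. For an integer $k$, consider the source that is uniform on $\Omega^n\times\{1,\dots,kN\}$ and whose side information is the channel output for the corresponding word $x^n$. Its surprisal is $\log(kN|\Omega|^n)-\sum_{i=1}^n\imath_i$, where the $\imath_i$ are independent copies of $\imath$.

Partition the alphabet uniformly at random into $M=k|\Omega|^n$ bins of size $N$. Two symbols collide with probability $(N-1)/(MN-1)\le1/M$. By \eqref{eq:two-block}, Fact~\ref{fact:BE}, and \eqref{eq:q-iid}, the leakage differs from the claimed Gaussian value by at most
\[
 \frac C{\sqrt n}\left(V_\chi^{-1/2}+V_\chi^{-3/2}\,\E|\imath-\chi|^3\right).
\]
By \eqref{eq:overflow}, the leakage is the covering error of $N$ words sampled without replacement from the enlarged alphabet. As $k\to\infty$, their joint law converges to that of independent codewords.

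For general $P$, approximate by rational laws with the same support. The covering error at fixed $n,N$ and the displayed moments of $\imath$ are continuous under this approximation.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:decoupling}]
Let $\mathsf P_x$, $x\in\F_2^{2m}$, be the Pauli operators on $A$. Consider the source $\rho_x=4^{-m}\mathsf P_x\rho_{AE}\mathsf P_x^\dagger$, with side information $AE$. Its marginal is $\pi_A\otimes\rho_E$, and its surprisal is $m\log2+J_{A|E}$.

For $n$ copies and a Clifford unitary $U$, let $\varphi_U(x^n)$ be the label of the $A'$ factor of $U\mathsf P_{x^n}U^\dagger$. This is a linear map with $M=4^k$ outputs. A uniformly random Clifford unitary sends each nonzero label to a uniformly random nonzero label. The collision probability is therefore $(4^{nm-k}-1)/(4^{nm}-1)\le1/M$.

Summing over a bin twirls the discarded register $A''$. The load of bin $z$ is thus
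\[
 U^\dagger\mathsf P_z\bigl(\rho^U_{A'E^n}\otimes\pi_{A''}\bigr)\mathsf P_z^\dagger U .
\]
By \eqref{eq:overflow}, the leakage equals the decoupling error, and \eqref{eq:main} gives the claim.

A Haar-random unitary has the law of $UU_0$, where $U_0$ is Haar-random and independent of the Clifford unitary $U$. Conjugating $\rho_{AE}^{\otimes n}$ by a fixed $U_0$ before the twirl changes neither $R(s)$ nor $h(\gamma)$. The bounds \eqref{eq:lhl} and \eqref{eq:converse-2u}, from which \eqref{eq:main} was derived, are therefore the same for every $U_0$.
\end{proof}

\section{Discussion}

Theorem~\ref{thm:length} identifies every unbounded term in the key length of universal privacy amplification. Two-universality already achieves this length, and stronger independence of the hash values improves it by at most a bounded amount. The absolute constants in our proofs are large, and we have not tried to reduce them. The error in \eqref{eq:main} is additive, so the $O(1)$ terms depend on $\delta$.

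The gain in Proposition~\ref{prop:example} comes from coherence. The extra bits $G_0u$ can be read only through interference between different patterns $y$. By \eqref{eq:kernel}, the tailored hash suppresses this interference unless both patterns have weight close to $t$, an event of probability of order $1/n$. This leaves room to multiply the number of keys by $\sqrt n$.

Several questions remain open. We do not identify the constant term, nor the coefficient of $\log n$ in $\ell_{\rm opt}$ for a general noncommuting source. We also do not treat the optimized-marginal criterion or the nonlinear $f$-divergences of \cite{bct}. Our direct argument uses the fact that trace distance charges only for overflow, so other criteria may have different third-order terms.

\begin{thebibliography}{99}

\bibitem{bct}
M. Berta, H.-C. Cheng, and M. Tomamichel, ``Second-order expansion of privacy amplification under $f$-divergence criteria,'' arXiv:2609.11794, 2026.

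\bibitem{bbr}
C. H. Bennett, G. Brassard, and J.-M. Robert, ``Privacy amplification by public discussion,'' \emph{SIAM J. Comput.}, vol. 17, no. 2, pp. 210--229, 1988.

\bibitem{ill}
R. Impagliazzo, L. A. Levin, and M. Luby, ``Pseudo-random generation from one-way functions,'' in \emph{Proc. 21st ACM Symp. Theory Comput.}, 1989, pp. 12--24.

\bibitem{cw}
J. L. Carter and M. N. Wegman, ``Universal classes of hash functions,'' \emph{J. Comput. Syst. Sci.}, vol. 18, no. 2, pp. 143--154, 1979.

\bibitem{renner}
R. Renner, ``Security of quantum key distribution,'' Ph.D. dissertation, ETH Zurich, 2005.

\bibitem{tssr}
M. Tomamichel, C. Schaffner, A. Smith, and R. Renner, ``Leftover hashing against quantum side information,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, no. 8, pp. 5524--5535, 2011.

\bibitem{ns}
M. Nussbaum and A. Szko\l a, ``The Chernoff lower bound for symmetric quantum hypothesis testing,'' \emph{Ann. Statist.}, vol. 37, no. 2, pp. 1040--1057, 2009.

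\bibitem{wh}
S. Watanabe and M. Hayashi, ``Non-asymptotic analysis of privacy amplification via R\'enyi entropy and inf-spectral entropy,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2013, pp. 2715--2719.

\bibitem{th}
M. Tomamichel and M. Hayashi, ``A hierarchy of information quantities for finite block length analysis of quantum tasks,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, no. 11, pp. 7693--7710, 2013.

\bibitem{ysp}
W. Yang, R. F. Schaefer, and H. V. Poor, ``Wiretap channels: Nonasymptotic fundamental limits,'' arXiv:1706.03866, 2017.

\bibitem{hayashi}
M. Hayashi, ``Semi-finite length analysis for information theoretic tasks,'' arXiv preprint, 2018.

\bibitem{sgc}
Y.-C. Shen, L. Gao, and H.-C. Cheng, ``Optimal second-order rates for quantum soft covering and privacy amplification,'' \emph{IEEE Trans. Inf. Theory}, vol. 70, no. 7, pp. 5077--5091, 2024.

\bibitem{sgc-bin}
Y.-C. Shen, L. Gao, and H.-C. Cheng, ``Privacy amplification against quantum side information via regular random binning,'' arXiv preprint, 2023.

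\bibitem{sgc-dec}
Y.-C. Shen, L. Gao, and H.-C. Cheng, ``Optimal second-order rates for quantum information decoupling,'' arXiv preprint, 2024.

\bibitem{rt}
B. Regula and M. Tomamichel, ``Rethinking quantum smooth entropies: Tight one-shot analysis of quantum privacy amplification,'' arXiv:2603.04493, 2026.

\bibitem{rc}
B. Regula and H.-C. Cheng, ``Sharp one-shot bounds and optimal exponents of universal randomness extraction,'' arXiv:2611.33270, 2026.

\bibitem{cglq}
H.-C. Cheng, L. Gao, S.-B. Li, and H. Qiu, ``Exponential analysis for trace-distance errors in quantum information theory,'' arXiv:2611.34468, 2026.

\bibitem{gw}
A. Grootveld and M. M. Wilde, ``Attaining the limits of quantum hypothesis testing: Optimal errors up to constant factors,'' arXiv:2612.22836, 2026.

\bibitem{bhatia}
R. Bhatia, \emph{Matrix Analysis}. New York, NY, USA: Springer, 1997.

\bibitem{feller}
W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, vol. II, 2nd ed. New York, NY, USA: Wiley, 1971.

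\end{thebibliography}
\end{document}
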